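\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A necessary and sufficient condition for Kato's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35Q30, 47D06, 35K58}
\keywords{Kato's method, quadratic non-linearity, admissible operators, norm inflation, Navier--Stokes equations}

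\begin{abstract}
Kato's method solves a parabolic equation with a quadratic non-linearity by means of estimates for its linear part. We determine exactly which estimates are needed. If the product of two admissibility constants stays bounded, the problem is well-posed for small data under every quadratic, possibly time-dependent, feedback law. Otherwise suitable laws and arbitrarily small data lead to non-existence or to arbitrarily large solutions. For time-independent bilinear laws a weaker condition suffices, and for self-adjoint generators the exact condition is a single resolvent estimate. A counterexample shows that this estimate does not suffice in general Banach spaces. For the Navier--Stokes equations we identify the largest space of initial values that the auxiliary space $L^\infty(\RR^n)$ allows.
\end{abstract}

\maketitle

\section{Introduction}

Consider the Navier--Stokes equations on a domain $\Omega\subseteq\RR^n$,
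\begin{equation}\label{nse}\tag{NSE}
u_t-\Delta u+\nabla\cdot(u\otimes u)+\nabla p=0,\quad \nabla\cdot u=0,\quad u|_{\partial\Omega}=0,\quad u(0)=u_0 .
\end{equation}
In terms of the Helmholtz projection $\PP$ and the Stokes semigroup $T(\cdot)$, a mild solution satisfies $u=T(\cdot)u_0-T(\cdot)*\PP\nabla\cdot(u\otimes u)$. If the space $X$ of initial values is rough, the product cannot be estimated in $X$. The method of {\sc Fujita} and {\sc Kato} \cite{FK,Ka} therefore measures $u(t)$, $t>0$, in an auxiliary space $Z$, with a weight that compensates for the singularity at $t=0$.

{\sc Haak} and {\sc Kunstmann} \cite{HK} reduced the method to properties of a linear system. They study
\begin{equation}\label{sys}
x'+Ax=Bu,\qquad x(0)=x_0,\qquad y=Cx
\end{equation}
under a feedback law $u=F(y,y)$. Here $-A$ generates a bounded analytic semigroup $T(\cdot)$ on $X$, the operators $B$ and $C$ are unbounded, and $F:Z\times Z\to W$ is bounded and bilinear. Write $L^p_\alpha$ for the space of $f$ with $t^\alpha f\in L^p(0,\tau)$. Their main theorem \cite[Theorem 3.1]{HK} gives local solutions, and solutions on $(0,\tau)$ for small data, if the maps
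\begin{itemize}
\item[{[A1]}] $x\mapsto CT(\cdot)x$, from $X$ to $L^p_\alpha(Z)$,
\item[{[A2]}] $T(\cdot)B*$, from $L^{p/2}_{2\alpha}(W)$ to $L^\infty(X)$,
\item[{[A3]}] $CT(\cdot)B*$, from $L^{p/2}_{2\alpha}(W)$ to $L^p_\alpha(Z)$
\end{itemize}
are bounded for some $p>2$ and $\alpha\ge0$ with $\si:=\alpha+1/p\in(0,1/2)$. They also describe these hypotheses by interpolation spaces. This does not tell whether hypotheses of this kind are needed for the conclusion.

Abstract theories in critical spaces have since been developed by {\sc Pr\"uss}, {\sc Simonett} and {\sc Wilke} \cite{PSW}, see also \cite[Section 18.2]{HNVW}, and without maximal regularity by {\sc Matioc}, {\sc Roberti} and {\sc Walker} \cite{MRW}. These cover other powers and quasilinear equations. In the quadratic case they give sufficient conditions, with power weights in the same open range $0<\si<1/2$. For semilinear systems with unbounded input operators see also \cite{Mi}.

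Our main result, Theorem~\ref{main}, replaces [A1]--[A3] by one condition without parameters and shows that this condition is necessary. Let $\beta(t)$ be the $L^\infty$-admissibility constant of $B$ on $(0,t)$, and let $\kappa(t)$ be the supremum over $\norm{x}\le1$ of the mean value of $\norm{CT(\cdot)x}^2$ on $(0,t)$. The condition is
\begin{equation}\label{K}\tag{K}
K:=\sup_{0<t<\tau}\beta(t)\,\kappa(t)<\infty .
\end{equation}
It implies well-posedness for small data under every quadratic feedback law, which may depend on time. Conversely, it follows from the mere existence of uniformly bounded solutions for small data under these laws. No uniqueness or continuous dependence is assumed in this direction. Condition \eqref{K} admits the endpoints $\si=0$ and $\si=1/2$, as well as systems that obey no power law. Moreover, our uniqueness assertion needs no bound on $Cx(t)$ as $t\to0$.

Theorem~\ref{auto} treats time-independent bilinear laws. For these it suffices to test $B$ on constant inputs. If $A$ is self-adjoint, and in further cases, the exact condition is the resolvent estimate
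\begin{equation}\label{R}\tag{R}
\sup_{\la>1/\tau}\ \la^2\,\norm{C(\la+A)^{-1}}^2\,\norm{(\la+A)^{-1}B}<\infty .
\end{equation}
In arbitrary Banach spaces we do not obtain an exact condition for this smaller class of laws. We show that the two natural candidates, namely \eqref{R} and boundedness of all second Picard iterates, are both insufficient.

The proofs use several known devices. Our solution norm combines a pointwise bound with a mean square bound, as does that of {\sc Koch} and {\sc Tataru} \cite{KT}. Weighted H\"older norms in time are a classical substitute for maximal regularity, see {\sc Lunardi} \cite{Lu}. The uniqueness proof follows an idea of {\sc Brezis} \cite{Br}, and the first step of the necessity proof is in the spirit of {\sc Kaplan}'s test function method \cite{Kap}. The second iterate is a standard test for ill-posedness \cite{BT,BP}.

Section~\ref{prelim} collects elementary facts on \eqref{sys}. Section~\ref{abstract} states the abstract theorems and proves sufficiency. Section~\ref{appl} contains the applications to \eqref{nse}, including an extension of a theorem of {\sc Cui} \cite{Cui}. Necessity is proved in Section~\ref{nec}, and the counterexample is given in the appendix.

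\section{Preliminaries}\label{prelim}

\subsection*{The linear system}
Let $X,Z,W$ be real Banach spaces; complex spaces are regarded as real ones. Fix $\tau\in(0,\infty]$. Let $-A$ generate a strongly continuous analytic semigroup $T(\cdot)$ on $X$ with
\[
\norm{T(t)}+\norm{tAT(t)}\le M\qquad(t>0).
\]
We put $R_\la=(\la+A)^{-1}$ and denote by $X_{-1}$ the completion of $X$ for $\norm{R_1\cdot}$. Let $B:W\to X_{-1}$ be bounded, and let $C$ be a closed operator from $X$ to $Z$ with $\D(A)\subseteq\D(C)$. We exclude the trivial cases $B=0$ and $C|_{\D(A)}=0$. Constants in $\lesssim$ and $\sim$ depend only on $M$ and on the constants in the current hypotheses.

For $t,\la>0$ we have, as bounded operators $W\to X$,
\begin{equation}\label{J}
J(t):=\int_0^tT(r)B\,dr=\Bigl(I-T(t)+\la\int_0^tT(r)\,dr\Bigr)R_\la B .
\end{equation}
In particular $J(t)\to0$ strongly as $t\to0$. We define
\begin{align*}
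\beta(t)&=\sup\Bigl\{\Bigl\|\int_0^tT(r)Bv(r)\,dr\Bigr\|_X:\ v\in C_c((0,t),W),\ \norm v_\infty\le1\Bigr\},\\
\rho(t)&=\sup_{0<s\le t}\norm{J(s)},\qquad
\kappa(t)=\sup_{\norm x\le1}\frac1t\int_0^t\norm{CT(s)x}^2\,ds .
\end{align*}
The functions $\beta$ and $\kappa$ may be infinite. By Fatou's lemma it suffices to take $x\in\D(A)$ in the last supremum.

\begin{lemma}\label{elem}
Let $\mu\in\{\beta,\rho\}$, $0<s\le t$ and $\la=1/t$. Then
\begin{enumerate}
\item[(a)] $0<\rho\le\beta$, \ $\mu(s)\le\mu(t)\le2M\frac ts\,\mu(s)$, \ and \ $0<\kappa(2t)\le M^2\kappa(t)$;
\item[(b)] $t\norm{T(t)B}\lesssim\norm{R_\la B}\sim\rho(t)$;
\item[(c)] $\norm{CT(t)}^2\lesssim\norm{\la CR_\la}^2\lesssim\kappa(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cutting off at the endpoints shows $\norm{\int_a^bT(r)Bv(r)\,dr}\le\beta(b)\norm v_\infty$ for $a>0$ and $v\in C([a,b],W)$. Hence $\rho\le\beta$. Dividing $(0,ns)$ into $n$ equal intervals gives $\mu(ns)\le nM\mu(s)$, and the estimate for $\kappa$ is obtained in the same way. Positivity holds because $B$ and $C|_{\D(A)}$ are not zero.

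The first inequalities in (b) and (c) follow from $\norm{(\la+A)T(t)}\le M\la$. The equivalence in (b) follows from \eqref{J}, part (a) and $R_\la B=\la\int_0^\infty e^{-\la r}J(r)\,dr$. Finally, for $x\in\D(A)$,
\[
\norm{\la CR_\la x}^2\le\la\int_0^\infty e^{-\la r}\norm{CT(r)x}^2dr\le\sum_{j\ge0}e^{-j}M^2\kappa(t)\norm x^2 .\qedhere
\]
\end{proof}

\subsection*{Weights}
We treat two cases in parallel. In \emph{Case I} we take $\mu=\beta$ and assume it to be finite. In \emph{Case II} we take $\mu=\rho$. Put
\[
\om(t)=\sup_{a\ge1}\mu(at)/a .
\]
Then $\mu\le\om\le2M\mu$, and both $\om(t)$ and $t/\om(t)$ are non-decreasing. In particular $\om$ is continuous. Suppose that
\begin{equation}\label{H}
\norm{CT(t)}\lesssim\om(t)^{-1/2}\qquad(0<t<\tau).
\end{equation}
Writing $k(t)=CT(t)B$ and $T(t)=T(t/3)^3$, we obtain for $t<\tau$
\begin{equation}\label{kernel}
\begin{gathered}
\norm{T(t)B}+t\norm{AT(t)B}\lesssim\frac{\om(t)}t,\qquad t\norm{CAT(t)}\lesssim\om(t)^{-1/2},\\
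\norm{k(t)}+t\norm{k'(t)}\lesssim\frac{\om(t)^{1/2}}t .
\end{gathered}
\end{equation}
If $\om(0+)>0$, then \eqref{H} gives $\norm{Cx}\lesssim\om(0+)^{-1/2}\norm x$ on $\D(A)$. Being closed, $C$ is then bounded on all of $X$.

Let $\varphi$ be positive, continuous and non-decreasing on $[a,b]$. There are points $b=r_0>\dots>r_n=a$ with $\varphi(r_j)=2^{-j}\varphi(b)$ for $j<n$ and $\varphi(r_n)\ge2^{-n}\varphi(b)$. We call this a \emph{halving partition} for $\varphi$. Such partitions will replace the dyadic intervals that one uses for power weights.

\section{Abstract Kato method}\label{abstract}

Let $\cN$ be the set of continuous maps $N:[0,\tau)\times Z\to W$ with
\[
N(t,0)=0,\qquad\norm{N(t,z)-N(t,\tilde z)}\le(\norm z+\norm{\tilde z})\,\norm{z-\tilde z}.
\]
It contains $z\mapsto F(z,z)$ for every bilinear $F$ of norm at most one. We close the system \eqref{sys} by $u(t)=N(t,y(t))$. A \emph{solution} on $[0,\eta)$ is a function $x\in C([0,\eta),X)$ with $x(0)=x_0$, $x(t)\in\D(C)$ for $t>0$, $Cx\in C((0,\eta),Z)$, and
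\begin{equation}\label{mild}
x(t)=T(t-s)x(s)+\int_s^tT(t-r)BN(r,Cx(r))\,dr\qquad(0<s<t<\eta).
\end{equation}
The integral is taken in $X_{-1}$. The solutions constructed below also satisfy $Cx\in L^2$ near $0$, so that \eqref{mild} holds for them with $s=0$ as well.

\begin{theorem}\label{main}
The following assertions are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{K} holds.
\item[(b)] There are $\delta,L>0$ such that for all $N\in\cN$ and $\norm{x_0}\le\delta$ there is exactly one solution on $[0,\tau)$, and $x_0\mapsto x$ is $L$-Lipschitz for the supremum norm.
\item[(c)] There are $\delta,L>0$ such that for all $N\in\cN$ and $\norm{x_0}\le\delta$ there is a solution on $[0,\tau)$ with $\sup_t\norm{x(t)}\le L$.
\item[(d)] For every bounded and norm continuous family of bilinear maps $F(s):Z\times Z\to W$, $0\le s<\tau$, the second iterates
\[
Q_F(t,x_0)=\int_0^tT(t-s)BF(s)\bigl(CT(s)x_0,CT(s)x_0\bigr)\,ds
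\]
with $t<\tau$, $x_0\in\D(A)$ and $\norm{x_0}\le1$ form a bounded subset of $X$.
\end{enumerate}
In (b) one may take $\delta=\delta_0/K$, with $\delta_0$ and $L$ depending only on $M$. If \eqref{K} holds and $\beta(0+)=0$, then every $x_0\in X$ admits a unique local solution.
\end{theorem}

For the laws considered in \cite{HK} we can replace $\beta$ by the smaller function $\rho$.

\begin{theorem}\label{auto}
Consider only the laws $N(t,z)=F(z,z)$ with $F$ bilinear and $\norm F\le1$.
\begin{enumerate}
\item[(a)] If $K_0:=\sup_{t<\tau}\rho(t)\kappa(t)<\infty$, then assertion (b) and the last two sentences of Theorem~\ref{main} hold with $K_0,\rho$ in place of $K,\beta$. Here existence and uniqueness refer to solutions for which $Cx$ is locally $\frac12$-H\"older continuous for $t>0$.
\item[(b)] If assertion (c) of Theorem~\ref{main} holds for these laws, then \eqref{R} holds.
\item[(c)] Suppose that one of the estimates
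\[
\int_0^\infty s\norm{AT(s)x}^2ds\lesssim\norm x^2\quad(x\in X),\qquad
\int_0^t\frac{ds}{\rho(s)}\lesssim\frac t{\rho(t)}\quad(t<\tau)
\]
holds. Then \eqref{R} implies $K_0<\infty$. Hence \eqref{R} is necessary and sufficient for well-posedness for small data.
\end{enumerate}
\end{theorem}

The first estimate in (c) holds, by the spectral theorem, whenever $A$ is self-adjoint in a Hilbert space.

The kernel $k$ need not be integrable at $0$. The following lemma takes care of this. For $v\in C([0,b],W)$ let $[v]_b=\norm v_\infty$ in Case I, and
\[
[v]_b=\norm{v(0)}+\sup_{0<r\le b}(b/r)^{1/2}\norm{v(r)-v(0)}\qquad\text{in Case II}.
\]

\begin{lemma}\label{near}
Assume \eqref{H}. Let $b<\tau$, $[v]_b<\infty$ and $\xi_a=\int_a^bT(r)Bv(r)\,dr$. Then $\xi_0\in\D(C)$, and
\[
\norm{\xi_a}\lesssim\om(b)[v]_b,\qquad\norm{C\xi_a}\lesssim\om(b)^{1/2}[v]_b\qquad(0\le a<b).
\]
Moreover $\xi_a\to\xi_0$ in $X$ and $C\xi_a\to C\xi_0$ in $Z$ as $a\to0$. The convergence is uniform on compact subsets of $C([0,b],W)$ on which $[v]_b$ is bounded.
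\end{lemma}

\begin{proof}
Let $[v]_b\le1$, $0<a<a'\le b$ and $0\le d\le a/2$. We claim that
\begin{equation}\label{piece}
\Bigl\|\int_a^{a'}T(r-d)Bv(r)\,dr\Bigr\|\lesssim\om(a').
\end{equation}
In Case I this follows from the definition of $\beta$. In Case II the constant $v(0)$ contributes $(J(a'-d)-J(a-d))v(0)$. By \eqref{kernel}, the contribution of $v-v(0)$ is bounded by a multiple of
\[
\int_0^{a'}\frac{\om(r)}r\Bigl(\frac rb\Bigr)^{1/2}dr\le2\om(a')\Bigl(\frac{a'}b\Bigr)^{1/2}.
\]
The same splitting with $d=0$ shows that $\xi_a$ is Cauchy in $X$ as $a\to0$, with the stated uniformity. In Case I we bound the second part by $\beta(b)\sup_{r\le a'}\norm{v(r)-v(0)}$ for this purpose.

Now take a halving partition of $[a,a']$ for $\om$, and on $[r_{j+1},r_j]$ factor out $CT(r_{j+1}/2)$. By \eqref{H} and \eqref{piece},
\[
\norm{C(\xi_a-\xi_{a'})}\lesssim\sum_j\om(r_{j+1})^{-1/2}\om(r_j)\lesssim\om(a')^{1/2}\sum_j2^{-j/2}.
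\]
Thus $C\xi_a$ is Cauchy if $\om(0+)=0$. If $\om(0+)>0$, the same is true because $C$ is bounded. We conclude by closedness of $C$, taking $a'=b$ for the estimates.
\end{proof}

We now define the spaces for the iteration. For a function $f$ on $(0,\eta)$, $\eta\le\tau$, let $Hf=0$ in Case I, and
\[
Hf(t)=\sup_{t/2\le s<t}\Bigl(\frac t{t-s}\Bigr)^{1/2}\norm{f(t)-f(s)}\qquad\text{in Case II}.
\]
Put
\begin{align*}
|y|_\eta&=\sup_{t<\eta}\ \om(t)^{1/2}\max\Bigl\{\norm{y(t)},\Bigl(\frac1t\int_0^t\norm{y}^2\Bigr)^{1/2}\Bigr\},\\
\norm y_{E(\eta)}&=|y|_\eta+\sup_{t<\eta}\ \om(t)^{1/2}Hy(t),\\
\norm u_{G(\eta)}&=\sup_{t<\eta}\ \om(t)\max\Bigl\{\norm{u(t)},\ \frac1t\int_0^t\norm u,\ Hu(t)\Bigr\}.
\end{align*}
This defines Banach spaces $E(\eta)\subseteq C((0,\eta),Z)$ and $G(\eta)\subseteq C((0,\eta),W)$. We write $\Psi x_0=CT(\cdot)x_0$ and $\Phi u=T(\cdot)B*u$.

\begin{proposition}\label{linear}
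Suppose that $\om\kappa\lesssim1$ on $(0,\tau)$. Then $\norm{\Psi x_0}_{E(\eta)}\lesssim\norm{x_0}$. For $u\in G(\eta)$ the function $\Phi u$ is continuous from $(0,\eta)$ to $X$, takes values in $\D(C)$, and satisfies $C\Phi u\in E(\eta)$ and
\[
\sup_{t<\eta}\norm{\Phi u(t)}+\norm{C\Phi u}_{E(\eta)}\lesssim\norm u_{G(\eta)} .
\]
\end{proposition}

\begin{proof}
Lemma~\ref{elem}(c) gives \eqref{H}, and the assertion on $\Psi$ follows with \eqref{kernel}. Let $\norm u_{G(\eta)}=1$.

{\em (Pointwise bounds)} For $b\le t/2$ we have $[u(t-\cdot)]_b\le2/\om(t)$. By Lemma~\ref{near}, $\Phi u$ and $y=C\Phi u$ are the locally uniform limits, as $a\to0$, of the integrals over $(0,t-a)$. Hence they are continuous, and
\begin{equation}\label{split}
y(t)=\int_0^{t-b}k(t-r)u(r)\,dr+O\Bigl(\frac{\om(b)^{1/2}}{\om(t)}\Bigr)\qquad(0<b\le t/2).
\end{equation}
Take $b=t/2$ and use \eqref{kernel} and $\int_0^t\norm u\le t/\om(t)$. This gives $\norm{y(t)}\lesssim\om(t)^{-1/2}$. The same splitting gives $\norm{\Phi u(t)}\lesssim1$.

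{\em (Mean square bound)} Let $\varphi(t)=t/\om(t)$. Suppose first that $a<t$ and $\varphi(a)\ge\varphi(t)/2$. We apply \eqref{split} at all times $s\in(a,t)$ with the same $b=a/2$. Since $k(s-r)=CT(s-b-r)T(b)B$, Minkowski's inequality bounds the norm of the first term in $L^2(a,t)$ by
\[
(t\kappa(t))^{1/2}\norm{T(b)B}\int_0^t\norm u\lesssim\varphi(t)^{1/2}\,\frac{\varphi(t)}{\varphi(b)}\lesssim\varphi(t)^{1/2}.
\]
For the second term we use $1/\om(s)\le\varphi(t)/s$ and obtain
\[
\int_a^t\frac{\om(b)}{\om(s)^2}\,ds\le\frac{\om(a)}a\,\varphi(t)^2\le2\varphi(t).
\]
Hence $\int_a^t\norm y^2\lesssim\varphi(t)$. For arbitrary $a\in(0,t)$ the same bound follows by summing over a halving partition for $\varphi$. Now let $a\to0$.

{\em (H\"older bound in Case II)} Let $h=t-s>0$. By the pointwise bound we may assume $h<t/8$. With $v=u-u(t)$ we have
\begin{align*}
y(t)-y(s)={}&\int_s^tk(r)u(t)\,dr+\int_0^{t-2h}\bigl(k(t-r)-k(s-r)\bigr)v(r)\,dr\\
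&+\int_{t-2h}^tk(t-r)v(r)\,dr-\int_{s-h}^sk(s-r)\bigl(u(r)-u(s)\bigr)dr-CJ(h)v(s).
\end{align*}
Here $\int_0^t\norm v\le2t/\om(t)$, and $\norm{v(r)}\le((t-r)/t)^{1/2}/\om(t)$ for $r\ge t/2$. The kernel in the second integral is $O(h\,\om(t)^{1/2}(t-r)^{-2})$. We split that integral at $t/2$, use \eqref{kernel} for the other three, and use Lemma~\ref{near} for $CJ(h)$. This yields
\[
\om(t)^{1/2}\norm{y(t)-y(s)}\lesssim\frac ht+\frac h{t^{1/2}}\int_{2h}^\infty\frac{dr}{r^{3/2}}+\int_0^{2h}\frac{dr}{(rt)^{1/2}}+\Bigl(\frac ht\Bigr)^{1/2}\lesssim\Bigl(\frac ht\Bigr)^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{main} and of Theorem~\ref{auto}(a)]
We use Case I for the first theorem and Case II for the second. Multiplying the norm of $X$ by $a$ divides $\mu\kappa$ by $a$. So we may assume $\sup\mu\kappa=1$, and Proposition~\ref{linear} applies. In Case I it gives assertion (d) at once.

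{\em (Existence)} Write $N(y)=N(\cdot,y(\cdot))$. We combine Proposition~\ref{linear} with the Cauchy--Schwarz inequality and, in Case II, with the identity
\[
F(y(t),\tilde y(t))-F(y(s),\tilde y(s))=F(y(t)-y(s),\tilde y(t))+F(y(s),\tilde y(t)-\tilde y(s)).
\]
This gives $c_1=c_1(M)$ such that, with norms in $E(\eta)$,
\begin{equation}\label{tame}
\begin{split}
\norm{C\Phi N(y)}&\le c_1|y|_\eta\norm y,\\
\norm{C\Phi(N(y)-N(\tilde y))}&\le c_1(\norm y+\norm{\tilde y})\norm{y-\tilde y}.
\end{split}
\end{equation}
Let $\eps=1/(8c_1)$ and suppose that $\norm{\Psi x_0}_{E(\eta)}\le\eps$. Then $y\mapsto\Psi x_0+C\Phi N(y)$ is a $\frac12$-contraction of the closed ball of radius $2\eps$. Its fixed point $y$ satisfies $\norm y_{E(t)}\le2\norm{\Psi x_0}_{E(t)}$ for all $t\le\eta$. The function $x=T(\cdot)x_0+\Phi N(y)$ satisfies $Cx=y$ and \eqref{mild}. For two such initial values we obtain
\begin{equation}\label{lip}
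\sup_{t<\eta}\norm{x(t)-\tilde x(t)}\lesssim\norm{x_0-\tilde x_0}.
\end{equation}
If $\norm{x_0}$ is small, we can take $\eta=\tau$. If $\om(0+)=0$, then $\norm{\Psi x_0}_{E(\eta)}\to0$ as $\eta\to0$. This is clear for $x_0\in\D(A^2)$ and follows for all $x_0$ by density.

{\em (Continuity)} It remains to show that $\Phi N(y)(t)\to0$ as $t\to0$. If $\om(0+)=0$, this follows from $\norm y_{E(t)}\to0$.

Let $\om(0+)>0$, so that $C$ is bounded. Call $f$ \emph{regular} if $f(0+)$ exists and $Hf(0+)=0$. The regular functions form a closed subspace of $E(\eta)$. It contains $\Psi x_0$, because $tAT(t)\to0$ strongly. If $y$ is regular, so is $u=N(y)$. With $w=u(0+)$ we then have
\[
\Phi u=J(\cdot)w+\Phi(u-w),\qquad \norm{u-w}_{G(t)}\to0\quad(t\to0).
\]
Moreover $J(t)w\to0$ and $tJ'(t)w=t(1+A)T(t)R_1Bw\to0$. Hence $\Phi u(t)\to0$ and $C\Phi u$ is regular. Thus all Picard iterates and their limit are regular, and the claim follows.

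{\em (Uniqueness)} Let $x$ be any solution on $[0,\eta)$, in Case II with $Cx$ locally $\frac12$-H\"older continuous. Suppose that $\norm{\Psi x_0}_{E(\eta_0)}<\eps$ for some $\eta_0<\eta$. For small $s>0$ we have $\norm{\Psi x(s)}_{E(\eta_0)}\le\eps$, and $y_s=Cx(s+\cdot)$ belongs to $E(\eta_0)$. It solves the fixed point equation for the initial value $x(s)$ and the shifted law $N(s+\cdot,\cdot)$.

The function $t\mapsto|y_s|_t$ is continuous. Its limit at $0$ is $\om(0+)^{1/2}\norm{Cx(s)}$, which is at most $\eps$ since $C$ is bounded if $\om(0+)>0$. By \eqref{tame}, $|y_s|_t\le4\eps$ implies $\norm{y_s}_{E(t)}\le2\eps$. Hence $\norm{y_s}_{E(\eta_0)}\le2\eps$, and $y_s$ is the fixed point found above. For two solutions with initial value $x_0$, estimate \eqref{lip} now gives
\[
\norm{x(s+t)-\tilde x(s+t)}\lesssim\norm{x(s)-\tilde x(s)}\to0\qquad(s\to0,\ t<\eta_0).
\]
This argument can be restarted at every point of the constructed solution. If $\om(0+)=0$, its hypothesis holds for all initial values. Otherwise it holds by \eqref{lip}, once $\delta_0$ is small enough. So the solutions coincide on their common interval.
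\end{proof}

The implication (b)$\Rightarrow$(c) of Theorem~\ref{main} is trivial. The remaining assertions of both theorems are proved in Section~\ref{nec}.

\begin{remark}
Let [A1] and [A2] hold with $\alpha\ge0$ and either $0\le\si<1/2$ or $(p,\alpha)=(2,0)$. H\"older's inequality gives $\kappa(t)\lesssim t^{-2\si}$, and [A2] applied to bounded inputs supported in $(0,t)$ gives $\beta(t)\lesssim t^{2\si}$. So \eqref{K} holds, and $\beta(0+)=0$ if $\si>0$. We have not used [A3]; in the range of \cite{HK} its redundancy is implicit in \cite[Theorem 3.6]{HK}. Both constructions iterate the same map and hence give the same solution.

In \cite{HK} the semigroup need not be strongly continuous, and the data lie in $X^\flat=\overline{\D(A)}$. For $\si>0$ one has $\norm{R_\la B}\to0$ as $\la\to\infty$. By the resolvent equation $R_1B$ then maps into $X^\flat$, so our theorems apply with $X^\flat$ in place of $X$.
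\end{remark}

\begin{remark}
The condition $\beta(0+)=0$ cannot be omitted for large data. Let $X=Z=W=\RR\times c_0$, $A=B=0\oplus\operatorname{diag}(2^j)$ and $C=I$. Then $\beta,\kappa\le1$ for the maximum norm. The law $N(e,a)=(0,ea)$ leads to $e'=0$ and $a_j'=2^j(e-1)a_j$. There is no local solution for $e(0)=2$, $a_j(0)=1/j$.

With $\ell^2$ in place of $c_0$ we still have $\rho,\kappa\le1$. But $\beta=\infty$, as one sees from inputs that point in the $j$-th coordinate direction on $(2^{-j-1},2^{-j})$. Thus Theorem~\ref{auto}(a) is not contained in Theorem~\ref{main}.
\end{remark}

\section{Application to the Navier--Stokes equations}\label{appl}

In this section $C$ is an inclusion, $B=-\PP\nabla\cdot$ and $F(y,\tilde y)=y\otimes\tilde y$. We give one application at each end of the range $0<\si<1/2$.

\subsection{Bounded functions on $\RR^n$}
Let $n\ge2$, $\tau=1$, $T(t)=e^{t\Delta}$, $Z=L^\infty(\RR^n)^n$ and $W=L^\infty(\RR^n)^{n\times n}$. Let $\Delta_j$, $j\ge1$, be inhomogeneous Littlewood--Paley blocks, where $\Delta_1$ contains the low frequencies. Put $a_j(x)=2^{-j}\norm{\Delta_jx}_\infty$. We denote by $X_*$ the space of divergence-free tempered distributions with $m\sum_{j\ge m}a_j(x)^2\to0$ as $m\to\infty$, normed by
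\[
\norm x_{X_*}^2=\sup_{m\ge1}\ m\sum_{j\ge m}a_j(x)^2 .
\]
Bounded fields with compact Fourier support are dense in $X_*$, so the heat semigroup is strongly continuous there. It is bounded analytic because it is so on $L^\infty$.

\begin{theorem}\label{besov}
\begin{enumerate}
\item[(a)] Every $u_0\in X_*$ admits a unique local mild solution of \eqref{nse} in $C([0,\eta),X_*)\cap C((0,\eta),L^\infty)$. For small $\norm{u_0}_{X_*}$ one can take $\eta=1$, and the solution depends Lipschitz continuously on $u_0$.
\item[(b)] Let $X\hookrightarrow\mathcal S'$ be any Banach space of divergence-free fields on which these operators satisfy the standing assumptions of Section~\ref{prelim}. If the equivalent assertions of Theorem~\ref{main} hold, then $X\hookrightarrow X_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We use the standard estimates
\[
\norm{\Delta_jT(t)x}_\infty\lesssim e^{-c4^jt}\norm{\Delta_jx}_\infty\quad(t\le1),\qquad \norm{\Delta_jBf}_\infty\lesssim2^j\norm f_\infty .
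\]
The operator $R_1$ gains two derivatives, so $R_1B:W\to X_*$ is bounded and $\D(A)\subseteq L^\infty$. Let $t\sim4^{-m}$. Then
\[
\norm{T(t)B}^2\lesssim\sup_{i}\ i\sum_{j\ge i}e^{-2c4^jt}\lesssim m^2 ,
\]
and integration gives $\beta(t)\lesssim tm$. For $\norm x_{X_*}\le1$ we have $a_j^2\le1/j$. Using $2a_ja_l\le a_j^2+a_l^2$, we obtain
\[
\int_0^t\norm{T(s)x}_\infty^2ds\lesssim\sum_{j,l}2^{j+l}4^{-\max(j,l,m)}a_ja_l\lesssim\sum_j\min(1,2^{j-m})\,a_j^2\lesssim\frac1m .
\]
Hence \eqref{K} holds and $\beta(0+)=0$.

(b) Put $\psi(t)=\rho(t)/t$, so that $t\kappa(t)\lesssim1/\psi(t)$. Let $f\in W$ have the single non-zero entry $\operatorname{sign}x_1$, placed so that $\nabla\cdot f=2\delta(x_1)e_2$. This field is divergence-free, and $\norm{k(s)f}_\infty\sim s^{-1/2}$. Testing $\kappa(t)$ with $T(t^2)Bf$ gives
\[
\log(1/t)\lesssim t\kappa(t)\norm{T(t^2)B}^2\lesssim\psi(t^2)^2/\psi(t).
\]
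The numbers $q_i=2^{-i}\psi(2^{-2^i})$ therefore satisfy $q_{i+1}^2\gtrsim q_i$, so they are bounded below. By Lemma~\ref{elem}(a), $\psi(t)\gtrsim\log(1/t)$ for $t\le1/2$. Since $\norm{\Delta_jx}_\infty\lesssim\norm{T(s)x}_\infty$ for $s\le4^{-j}$, it follows that
\[
\sum_{j\ge m}a_j(x)^2\lesssim\int_0^{4^{-m}}\norm{T(s)x}_\infty^2ds\lesssim\frac{\norm x_X^2}m .
\]
Finally, $\D(A)\subseteq L^\infty$ is contained in $X_*$ and is dense in $X$.
\end{proof}

\begin{remark}
Extending work of {\sc Yoneda} \cite{Yo} and {\sc Wang} \cite{Wa}, {\sc Cui} \cite{Cui} studied the spaces $B^{-1,s}_{\infty,q}$ defined by $(j^sa_j)\in\ell^q$. He proved well-posedness in the closure of the Schwartz class for $s\ge\max(1/q,1-1/q)$, and ill-posedness for smaller $s\ge0$. By H\"older's inequality $X_*$ contains the divergence-free elements of all his well-posed spaces. It also contains the field
\[
e_2\sum_{i\ge1}2^{2^i}(i2^i)^{-1/2}\cos(2^{2^i}x_1),
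\]
which lies in none of them. As $X_*\subseteq\mathrm{bmo}^{-1}$, the existence of a solution is known from \cite{KT}. The new points are well-posedness in the norm of $X_*$ and the maximality of this space.
\end{remark}

\subsection{Domains which admit an $L^n$-theory}
In general dimension, the result on domains in \cite[Section 4.6]{HK} requires the Stokes semigroup on $L^q_\si$ for some $q>\max(n,4)$, together with a gradient estimate. For data in $L^n_\si$, no exponent larger than $n$ is needed.

\begin{corollary}
Let $\Omega\subseteq\RR^n$, $n\ge3$, be a domain on which the Stokes semigroup is bounded analytic in $L^n_\si(\Omega)$. Suppose that $\norm{R_\la\PP\nabla\cdot f}_n\le c\norm f_{n/2}$ for all $\la>0$ and all test functions $f$. Then \eqref{nse} has a global mild solution in $C_b([0,\infty),L^n_\si(\Omega))$ for every small $u_0\in L^n_\si(\Omega)$.
\end{corollary}

\begin{proof}
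Take $X=Z=L^n_\si$ and $W=L^{n/2}$. Then $\kappa\le M^2$, and $\rho$ is bounded by Lemma~\ref{elem}(b). Apply Theorem~\ref{auto}(a).
\end{proof}

\section{Proof of necessity in Theorems~\ref{main} and~\ref{auto}}\label{nec}

In the first three subsections we assume assertion (c) of Theorem~\ref{main}. After rescaling the norm of $X$ we have $\delta=1$, and constants may now depend on $L$. The difficulty is that the feedback might extinguish the output that drives it. In each step we prevent this by a choice of signs.

\subsection{The resolvent condition}\label{s1}
Here we use only the laws $N(t,z)=\ell(z)^2w$, with unit vectors $\ell\in Z^*$ and $w\in W$. Every solution satisfies $x'+Ax=Bu$ in $X_{-1}$ for $t>0$. Hence, for $0<s<t<\tau$,
\begin{equation}\label{laplace}
\int_s^te^{-\la r}x(r)\,dr=R_\la\bigl(e^{-\la s}x(s)-e^{-\la t}x(t)\bigr)+R_\la B\int_s^te^{-\la r}u(r)\,dr .
\end{equation}
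Fix $\la>0$ and choose unit vectors $x_0,\ell,w$ with
\[
\ell(CR_\la x_0)\ge\tfrac12\norm{CR_\la},\qquad\norm{R_\la Bw}\ge\tfrac12\norm{R_\la B}.
\]
If $R_\la Bw\in\D(C)$, we choose the sign of $w$ so that $\ell(CR_\la Bw)\ge0$. Let $x$ be a solution bounded by $L$, and put $p=\ell(Cx)$ and $g=\int_s^te^{-\la r}p^2dr$. Taking norms in \eqref{laplace} gives $g\norm{R_\la B}\lesssim1/\la$.

The last term in \eqref{laplace} is $gR_\la Bw$. It belongs to $\D(C)$ because the other terms do, and $\ell C$ is non-negative on it. Therefore
\[
\ell\bigl(CR_\la(e^{-\la s}x(s)-e^{-\la t}x(t))\bigr)\le\int_s^te^{-\la r}p\,dr\le\Bigl(\frac g\la\Bigr)^{1/2}\lesssim\frac1{\la\norm{R_\la B}^{1/2}}.
\]
Letting $s\to0$ and $t\to\tau$ gives $(\frac12-Le^{-\la\tau})\norm{CR_\la}\lesssim\la^{-1}\norm{R_\la B}^{-1/2}$. This is \eqref{R} for $\la\tau\ge\log(4L)$. By the resolvent equation, $\norm{CR_\la}$ and $\norm{R_\la B}$ change by bounded factors when $\la$ does. So \eqref{R} holds, and Theorem~\ref{auto}(b) is proved. By Lemma~\ref{elem}, \eqref{R} implies
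\begin{equation}\label{rc}
\rho(t)\norm{CT(t)}^2\lesssim1\qquad(t<\tau).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{auto}(c)]
Under the second estimate we integrate \eqref{rc}. Under the first we follow {\sc Le Merdy}'s approach to the Weiss conjecture \cite{LM}. For $s\le t$, \eqref{rc} gives $\norm{CT(s)}^2\lesssim t/(s\rho(t))$, and
\[
\norm{CT(s)x}\le\norm{CT(t)x}+\int_s^t\norm{CT(r/2)}\,\norm{AT(r/2)x}\,dr .
\]
Hardy's inequality $\int_0^t(\int_s^t\phi)^2ds\le4\int_0^tr^2\phi(r)^2dr$ now yields
\[
\int_0^t\norm{CT(s)x}^2ds\lesssim\frac t{\rho(t)}\Bigl(\norm x^2+\int_0^tr\norm{AT(r/2)x}^2dr\Bigr)\lesssim\frac t{\rho(t)}\norm x^2.\qedhere
\]
\end{proof}

\subsection{Results on the control operator}\label{s2}
Let $c(t)=\sup_{s\ge t}\norm{CT(s)}$. This function is continuous and non-increasing, it is positive by analyticity, and $c(t)\le M\norm{CT(t)}$.

\begin{proposition}\label{control}
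For $t<\tau$ and $x^*\in X^*$ with $\norm{x^*}\le1$ we have
\[
\int_0^t\norm{x^*T(r)B}_{W^*}\,dr\lesssim c(t)^{-2}.
\]
In particular $\beta(t)c(t)^2\lesssim1$.
\end{proposition}

\begin{proof}
Put $\ga=c(t)$. Using halving partitions for $1/c$, it suffices to bound the integral over $(h,t)$ when $c(h)\le2\ga$. By \eqref{rc}, estimate \eqref{H} holds in Case II, with $\om\lesssim\ga^{-2}$ on $(0,t)$. So the integrand is $O(\ga^{-2}/r)$, and we may assume $h\le t_1/4$, where $t_1=t/(16M^2)$.

Choose unit vectors $\xi\in X$ and $\ell\in Z^*$ with $\ell(CT(t)\xi)\ge\ga/(2M)$. Let $x_0=T(t)\xi/M$ and $p_0(s)=\ell(CT(s)x_0)$. Then $\norm{x_0}\le1$ and $|p_0'|\le2c(t/2)/t\le4\ga/t$. Hence
\begin{equation}\label{p0}
p_0\ge\ga/(4M^2)\qquad\text{on }[0,t_1].
\end{equation}
Give $\RR^2$ the $\ell^1$-norm and define
\[
f(r)=(f_1(r),f_2(r))=\bigl(\ga\,\ell k(r),\ \ga^2x^*T(r)B\bigr):W\to\RR^2 .
\]
By \eqref{kernel} we have $r\norm{f(r)}+r^2\norm{f'(r)}\lesssim1$ on $(0,t)$. Let $D_i=[2^{-i-1}t_1,2^{-i}t_1]$ for $i\ge1$, and let $n$ be the last index with $D_n\subseteq[h,t]$. The intervals $D_1,\dots,D_n$ cover $(2h,t_1/2)$. So it suffices to show
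\[
S:=\sum_{i=1}^n\int_{D_i}\norm f\lesssim1 .
\]

{\em (Choice of an input)} For $i\ge1$ put
\[
a_i=2^{-i}+\int_{D_i}\norm f,\qquad m_i=\sum_{l\ge i}2^{(i-l)/2}a_l,\qquad\nu_i=\lceil\Lambda/m_i\rceil,
\]
with a large constant $\Lambda$. Then $a_i\le m_i\lesssim1$ and $\sum_{i\le n}m_i\lesssim S+1$. Also $m_i\ge m_{i+1}/\sqrt2$, so that $\nu_i\le2\nu_{i+1}$.

Divide each $D_i$, $i\le n$, into $\nu_i$ equal intervals $I$. Let $\chi_I$ be the tent function of height one over $I$, and let $f_I=\int\chi_If$. The bound on $f'$ gives
\[
\sum_{I\subseteq D_i}\norm{f_I}\ge\frac12\int_{D_i}\norm f-O(1/\nu_i).
\]
Since $1/\nu_i\le m_i/\Lambda$, we can fix $\Lambda$ so that $\sum_I\norm{f_I}\ge(S-1)/4$.

Choose unit vectors $w_I$ such that $|f_Iw_I|\ge\frac12\norm{f_I}$ and the first component of $f_Iw_I$ is non-negative. Sort the intervals into two classes by the sign of the second component, and keep the class with the larger sum of $|f_Iw_I|$. Let $v=\sum\chi_Iw_I$, summed over this class. Then $\norm v_\infty\le1$, and $v$ is supported in $[h,t_1/2]$. The retained vectors $f_Iw_I$ lie in one quadrant, so
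\begin{equation}\label{large}
\Bigl|\int f(r)v(r)\,dr\Bigr|\ge\frac{S-1}{16}.
\end{equation}

{\em (A lower bound for the response)} We claim that, for a constant $c_2$,
\begin{equation}\label{P}
P(d):=\ga\,\ell\Bigl(C\int_0^{t_1-d}T(r)Bv(d+r)\,dr\Bigr)\ge-c_2\qquad(0<d<t_1).
\end{equation}
This is trivial for $d\ge t_1/2$. Let $d\in D_i$, $i\ge1$, and split the integral at $b=d/\nu_i$ and at $d$.

On $[d,2d]$ the function $v$ has Lipschitz constant $O(1/b)$. Hence $[v(d+\cdot)]_b\lesssim1$, and the range $r<b$ contributes $O(1)$ by Lemma~\ref{near}. The range $b<r<d$ contributes at most
\[
\sum_{0\le l-i\le1+\log_2\nu_i}a_l\lesssim\nu_i^{1/2}m_i\lesssim1
\]
in absolute value. For $r>d$ we replace $f_1(r)$ by $f_1(d+r)$, with an error $O(\int_d^\infty d\,r^{-2}dr)=O(1)$. What remains is $\int_{2d}^{t_1}f_1v$. Every complete interval $I$ contributes a non-negative amount to this integral. There is at most one incomplete interval, and it contributes $O(1)$. This proves \eqref{P}.

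{\em (Choice of the law)} For a small constant $\theta>0$ let
\[
N(s,z)=\min\{\ell(z)^2,\theta\ga^2\}\,v(t_1-s).
\]
Then $N\in\cN$. Let $x$ be a solution with initial value $x_0$ that is bounded by $L$, and let $p=\ell(Cx)$. We have $p=p_0$ on $(0,t_1/2]$. As long as $p\ge\theta^{1/2}\ga$, the input equals $\theta\ga^2v(t_1-s)$. For such times \eqref{p0} and \eqref{P} give
\[
p(s)=p_0(s)+\theta\ga P(t_1-s)\ge\Bigl(\frac1{4M^2}-c_2\theta\Bigr)\ga\ge2\theta^{1/2}\ga,
\]
if $\theta$ is fixed small enough. By continuity this holds on all of $(0,t_1)$. Thus
\[
\zeta:=x(t_1)-T(t_1)x_0=\theta\ga^2\int T(r)Bv(r)\,dr .
\]
The input vanishes on $(t_1-h,t_1)$, so $\zeta=T(h)\bigl(x(t_1-h)-T(t_1-h)x_0\bigr)$. Hence $\norm\zeta\lesssim1$ and $\norm{C\zeta}\lesssim c(h)\le2\ga$. It follows that
\[
\theta\int fv=\bigl(\ell(C\zeta)/\ga,\ x^*(\zeta)\bigr)=O(1),
\]
and \eqref{large} gives $S\lesssim1$.
\end{proof}

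\subsection{Results on the observation operator}\label{s3}

\begin{proposition}\label{obs}
We have $\rho(t)\kappa(t)\lesssim1$ for $t<\tau$.
\end{proposition}

\begin{proof}
By Proposition~\ref{control}, $\beta$ is finite and \eqref{H} holds in Case I. We use the corresponding weight $\om$. Fix $t<\tau$, a unit vector $x_0\in\D(A)$, and a unit vector $w$ with $\norm{R_{1/t}Bw}\gtrsim\rho(t)$. Put $y_0=\Psi x_0$. For a small constant $\theta\in(0,1]$ consider the two laws
\[
N_\pm(s,z)=\pm\,\theta\min\{\norm z,\norm{y_0(s)}\}^2\,w
\]
in $\cN$. Let $x_\pm$ be solutions with initial value $x_0$ that are bounded by $L$. Denote their outputs by $y_\pm$ and their inputs by $\pm g_\pm w$, so that $0\le g_\pm\le\theta\norm{y_0}^2$. Identity \eqref{laplace} with $\la=1/t$ gives
\begin{equation}\label{mass}
\int_0^tg_\pm\lesssim t/\rho(t).
\end{equation}
Define $e_\pm$ by
\begin{equation}\label{pm}
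y_\pm(s)=y_0(s)\pm\Bigl(\int_0^{s/2}g_\pm\Bigr)k(s)w+e_\pm(s).
\end{equation}
The bound on $k'$ and Lemma~\ref{near} give
\[
\norm{e_\pm(s)}\lesssim\theta\,\om(s)^{1/2}\Bigl(\frac1{s^2}\int_0^{s/2}r\norm{y_0(r)}^2dr+\max_{[s/2,s]}\norm{y_0}^2\Bigr).
\]
The maximum is at most $\int_{s/2}^s(\frac2s\norm{y_0}^2+2\norm{y_0}\norm{y_0'})$. For $r\le s$ we have
\[
\norm{y_0(r)}+r\norm{y_0'(r)}\lesssim\om(r)^{-1/2}\le(s/r)^{1/2}\om(s)^{-1/2}.
\]
Hence $\norm{e_\pm(s)}\lesssim\frac\theta s\int_0^s\norm{y_0}$. By Hardy's inequality we can fix $\theta$ so that $\norm{e_\pm}_2\le\frac14\norm{y_0}_2$, with norms in $L^2((0,t),Z)$.

By \eqref{pm}, $y_0(s)$ lies on the segment between $y_+(s)-e_+(s)$ and $y_-(s)-e_-(s)$. So for each $s$ one of the two signs satisfies $\norm{y_0}\le\norm{y_\pm}+\norm{e_\pm}$. For this sign also $\norm{y_0}\le(g_\pm/\theta)^{1/2}+\norm{e_\pm}$. Therefore
\[
\norm{y_0}_2\le\sum_\pm\Bigl(\frac1\theta\int_0^tg_\pm\Bigr)^{1/2}+\frac12\norm{y_0}_2 ,
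\]
and \eqref{mass} gives $\norm{y_0}_2^2\lesssim t/\rho(t)$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}
We show that each of (c) and (d) implies
\begin{equation}\label{conv}
\int_0^t\norm{x^*T(t-s)B}\,\norm{CT(s)x_0}^2ds\lesssim1
\end{equation}
for $t<\tau$ and unit vectors $x^*\in X^*$, $x_0\in\D(A)$.

Assume (c). The part $s<t/2$ of the integral is $O(\rho(t)\kappa(t))$, and the part $s>t/2$ is at most $c(t/2)^2\int_0^{t/2}\norm{x^*T(r)B}\,dr$. Both are bounded by Propositions~\ref{obs} and~\ref{control}.

Assume (d). The linear maps $F\mapsto Q_F(t,x_0)$ are continuous into $X_{-1}$, and hence into $X$ by the closed graph theorem. The uniform boundedness principle gives $\norm{Q_F(t,x_0)}\lesssim\sup_s\norm{F(s)}$. Take
\[
F(s)(z,\tilde z)=\sum_j\chi_j(s)\,\ell_j(z)\ell_j(\tilde z)\,w_j ,
\]
with finitely many continuous cut-offs $0\le\chi_j\le1$ supported in short disjoint subintervals of $(0,t)$. Choose the unit vectors $\ell_j$ and $w_j$ almost norming for $CT(s_j)x_0$ and $x^*T(t-s_j)B$ at a point $s_j$ of the $j$-th interval. Both functions are continuous in $s$. So $x^*(Q_F(t,x_0))$ approximates the integral in \eqref{conv} over any compact subinterval of $(0,t)$, and \eqref{conv} follows.

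Finally we integrate \eqref{conv} in $t$ and obtain
\[
\int_0^{t/2}\norm{x^*T(r)B}\,dr\ \int_0^{t/2}\norm{CT(s)x_0}^2ds\lesssim t\qquad(t<\tau).
\]
Thus $\beta(t/2)\kappa(t/2)\lesssim1$, and \eqref{K} follows from Lemma~\ref{elem}(a).\qed

\section{Appendix}

\subsection*{A counterexample for time-independent laws}
We show that the additional hypothesis in Theorem~\ref{auto}(c) cannot be dropped, and that the implication (d)$\Rightarrow$(c) of Theorem~\ref{main} fails within the class of time-independent bilinear laws. The construction rests on the unboundedness of triangular truncation, see {\sc Kwapie\'n} and {\sc Pe{\l}czy\'nski} \cite{KP}.

\begin{proposition}
Let $\tau=\infty$, $X=Z=W=c_0\times\ell^2\times\RR$ with the maximum norm, and
\[
A(a,b,e)=\bigl((2^ja_j),(2^jb_j),0\bigr),\qquad B=I,\qquad C=A^{1/2}.
\]
Then \eqref{R} holds, and $\norm{Q_F(t,x_0)}\lesssim\norm F\norm{x_0}^2$ for every time-independent bilinear $F$. Nevertheless there are such an $F$ and initial values tending to $0$ whose solutions satisfy $\sup_t\norm{x(t)}\to\infty$.
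\end{proposition}

\begin{proof}
Condition \eqref{R} follows from $\norm{R_\la}\le1/\la$ and $\norm{CR_\la}^2\le1/(4\la)$.

Let $\norm F\le1$, $x_0\in\D(A)$ and $\norm{x_0}\le1$. We have $\norm{T(t-s)-T(t)}\lesssim s/t$ and $\norm{CT(s)}^2\lesssim1/s$. Hence it suffices to bound
\[
\int_0^tF(CT(s)x_0,CT(s)x_0)\,ds=\sum_{d\in\mathbb Z}\sum_jm_{j,d}\,F(P_jx_0,P_{j+d}x_0).
\]
Here $P_j$ projects onto the $j$-th coordinate of both sequences, and $0\le m_{j,d}\le2^{-|d|/2}$. With independent random signs $\eps_j$, the inner sum is the expectation of
\[
F\Bigl(\sum_j\eps_jm_{j,d}P_jx_0,\ \sum_j\eps_jP_{j+d}x_0\Bigr).
\]
Its norm is at most $2^{-|d|/2}$, which is summable in $d$.

Now divide the positive integers into consecutive blocks $I_n$ of length $L_n=2^{n^2}$. Put
\[
\Gamma_{ij}=\frac1{n\,L_n^{1/2}\,(j-i)}\qquad(i,j\in I_n,\ i\ne j),
\]
and $\Gamma_{ij}=0$ otherwise. By Hilbert's inequality the $n$-th block has norm at most $\pi/n$ from $\ell^\infty$ to $\ell^2$. So $\Gamma:c_0\to\ell^2$ is bounded, and
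\[
F\bigl((a,b,e),(\tilde a,\tilde b,\tilde e)\bigr)=\bigl(0,\ \Gamma(a_j\tilde a_j)_j,\ \langle b,\tilde b\rangle\bigr)
\]
is a bounded bilinear map. The resulting system is triangular:
\[
a_j'+2^ja_j=0,\qquad b_i'+2^ib_i=\sum_j\Gamma_{ij}2^ja_j^2,\qquad e'=\sum_i2^ib_i^2 .
\]
For $x_0=(\eps\mathbf 1_{I_n},0,0)$ it has a unique solution, which is global. By the Cauchy--Schwarz inequality and the Laplace transform of the second equation,
\[
2^i\int_0^\infty b_i^2\,dt\ge2^{2i+1}\Bigl(\int_0^\infty e^{-2^it}b_i\,dt\Bigr)^2=\frac{\eps^4}2\Bigl(\sum_{j\in I_n}\frac{\Gamma_{ij}}{2+2^{i-j}}\Bigr)^2 .
\]
For $i$ in the lower half of $I_n$, the last sum is at least $n^{-1}L_n^{-1/2}\bigl(\frac13\log(L_n/2)-1\bigr)$. Hence the third component satisfies $e(\infty)\gtrsim\eps^4n^2$ for large $n$. The choice $\eps=n^{-1/4}$ finishes the proof.
\end{proof}

\end{document}
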